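\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}

\title{Short Proofs for the Complexity of Line and Plane Cover Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The line cover number $\rho^1_d(G)$ is the least number of lines in
$\R^d$ on which a graph~$G$ can be drawn with straight edges and no
crossings. The plane cover number $\rho^2_3(G)$ counts planes in
$\R^3$ instead. The main theorem of Chaplick, Fleszar, Lipp, Ravsky,
Verbitsky, and Wolff on these parameters says that the question
``$\rho^1_d(G)\le k$?''\ is $\ER$-complete for $d=2$ and $d=3$. We
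derive it directly from pseudoline stretchability, by one count and the
planarity of a wheel. Neither the hardness of recognizing arrangement
graphs nor the uniqueness of their embeddings is needed. We also give
short proofs of the three companion results.
\begin{itemize}
\item The question is fixed-parameter tractable in~$k$, and a
  combinatorial description of a drawing can be found within the same
  time bound.
\item Optimal drawings may need irrational coordinates. This follows
  from the lemma that gives the main theorem.
\item The question ``$\rho^2_3(G)\le k$?''\ is $\NP$-hard for each fixed
  $k\ge2$. One reduction from two-page book embedding covers all~$k$.
\end{itemize}
\end{abstract}

\section{Introduction}

A straight-line drawing of a graph with $m$ edges may use $m$ different
lines, but a careful placement of the vertices often gets by with far
fewer. How hard is it to find the minimum? For $1\le l<d\le3$, let
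$\rho^l_d(G)$ be the least number of $l$-dimensional affine subspaces of
$\R^d$ that cover some crossing-free straight-line drawing of~$G$, where
$\rho^1_2(G)=\infty$ if $G$ is not planar. Chaplick et
al.~\cite{CFL20} introduced these \emph{affine cover numbers} and
studied their complexity in a second paper~\cite{CFL23}. The relevant
class is $\ER$, which consists of the problems that reduce in
polynomial time to deciding an existential first-order sentence about
the reals. It contains $\NP$ and is contained in
$\mathrm{PSPACE}$~\cite{Canny}; see~\cite{SCM} for a survey.

We reprove the four principal results of~\cite{CFL23}, without using
any of its lemmas. Below we compare each proof with the earlier one and
say which ideas are borrowed.

\subparagraph*{Hardness of the line cover numbers.}
The main result is that ``$\rho^1_2(G)\le k$?''\ and
``$\rho^1_3(G)\le k$?''\ are $\ER$-complete, even for planar graphs of
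maximum degree~$4$. The only hardness proof that we know of goes
through an intermediate problem. Bose, Everett, and Wismath~\cite{BEW}
reduce pseudoline stretchability to recognizing the graphs of simple
line arrangements. To this end they show that such a graph becomes
$3$-connected when a vertex at infinity is added, so that its embedding
is unique and the arrangement can be recovered; see also
Eppstein~\cite[Lemma~1]{Epp}. Chaplick et al., building on Durocher et
al.~\cite{DMNW}, then reduce the recognition problem to the line cover
numbers. Okamoto, Ravsky, and Wolff~\cite{ORW} take the same route for
segment numbers.

In Section~\ref{sec:hard} we remove the intermediate problem. We
surround the pseudoline arrangement by a triangle, which makes every
crossing the hub of a wheel. A drawing on few lines must respect the
order of the spokes, and therefore straightens each pseudoline. The
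drawing itself is then the required line arrangement.

Attaching leaves, counting pairs of lines, and deducing coplanarity
from the count are ideas of~\cite{CFL23}. Frames around arrangements
are common in $\ER$-hardness proofs; see, for
instance,~\cite{Erickson,Jungeblut,Mat}. Our contribution is the
observation that a frame of three lines keeps the count tight and
replaces the global uniqueness argument by a local one.

\subparagraph*{Parameterized complexity.}
Chaplick et al.\ decide ``$\rho^1_d(G)\le k$?''\ in time
$k^{O(k^2)}+O(n+m)$ by shortening paths of degree-$2$ vertices and
calling Renegar's algorithm. In Section~\ref{sec:fpt} we keep this idea
but shorten in one step instead of two. To describe the drawing, we
replace their enumeration of template graphs and subgraph isomorphisms
by a standard self-reduction.

\subparagraph*{Irrational coordinates.}
A case analysis of several pages in~\cite{CFL23} shows that the
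$\rho^1_2$-optimal drawings of a certain $16$-vertex graph contain the
Perles configuration. We use this configuration, too. Since our main
lemma allows many pseudolines through a point, no case analysis is
needed, and $\rho^1_3$ is covered as well; see
Section~\ref{sec:irr}. The price is a larger graph.

\subparagraph*{Hardness of the plane cover number.}
The proof in~\cite{CFL23} first establishes the hardness of a new
planar satisfiability problem, then builds gadgets for $k=2$, and
finally extends them to larger~$k$. In Section~\ref{sec:plane} we
reduce from two-page book embedding instead. We retain two devices
of~\cite{CFL23}: copies of $K_{3,3}$ force vertices onto the common
line of the planes, and vertices of high degree block half-planes.

\medskip
Throughout, graphs are simple. In a \emph{drawing}, the vertices are
distinct points and the edges are segments; no edge contains a vertex
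in its interior, and no two edges share an interior point. We regard
$\R^2$ as a plane in~$\R^3$, so $\rho^1_3(G)\le\rho^1_2(G)$. If
finitely many lines or planes cover a drawing, then each edge lies in
one of them, since one of them contains two points of the edge.

\section{Hardness of the Line Cover Numbers}
\label{sec:hard}

A \emph{pseudoline} is the graph of a continuous piecewise linear
function $\R\to\R$ with finitely many pieces. An \emph{arrangement} is
a set of $n\ge2$ pseudolines any two of which have exactly one common
point, where they cross. It is \emph{simple} if no three share a point.
We number the pseudolines $p_1,\dots,p_n$ from top to bottom at the far
left. The \emph{description} of the arrangement lists, for each $p_i$,
its crossing points from left to right, each given by the indices of
the pseudolines through it. An arrangement is \emph{stretchable} if
some arrangement of lines has the same description. We start from the
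following classical result.

\begin{theorem}[Mn\"ev~\cite{Mnev}, Shor~\cite{Shor}; see
  {\cite[Section~4]{Mat}}]
\label{thm:mnev}
It is $\ER$-hard to decide whether a simple arrangement, given by its
description, is stretchable.
\end{theorem}

Let $\cA=\{p_1,\dots,p_n\}$ be an arrangement, simple or not. By
applying the map $(x,y)\mapsto(\varepsilon x,\varepsilon^2y)$ with a
small $\varepsilon>0$, we make all crossing points close to the origin
and all slopes close to zero. We then add the lines
\[
  F_1\colon x=-1,\qquad F_2\colon y=x-1,\qquad F_3\colon y=2-x .
\]
They bound a triangle~$T$ that has the origin in its interior and no
corner on the $x$-axis; see Fig.~\ref{fig:frame}. Like the $x$-axis,
each $p_i$ enters $T$ through~$F_1$, leaves it through~$F_2$, and then
crosses~$F_3$. We now have $k=n+3$ curves, any two of which cross once.

Let $G_\cA$ be the planar graph formed by these curves. Its vertices
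are all their crossing points, which we call \emph{nodes}, and two
leaves per curve, one beyond each of its outermost nodes. Edges join
vertices that are consecutive on a curve. From top to bottom,
$p_1,\dots,p_n$ meet $F_1$ in this order and meet $F_2$ and $F_3$ in
the reverse order. Hence $G_\cA$ depends only on the description
of~$\cA$ and can be computed from it in polynomial time.

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=2.1,yscale=0.95]
  \fill[black!7] (-1,3)--(-1,-2)--(1.5,0.5)--cycle;
  \draw (-1,-2.6)--(-1,3.6) node[above right] {$F_1$};
  \draw (-1.4,-2.4)--(2,1) node[above right] {$F_2$};
  \draw (-1.4,3.4)--(2.8,-0.8) node[below right] {$F_3$};
  \draw (-1.5,0.3) node[left] {\footnotesize$p_1$}
    --(-0.7,0.3)--(-0.4,0)--(-0.3,0)--(0,-0.3)--(2.8,-0.3);
  \draw (-1.5,0) node[left] {\footnotesize$p_2$}
    --(-0.7,0)--(-0.4,0.3)--(0.1,0.3)--(0.4,0)--(2.8,0);
  \draw (-1.5,-0.3) node[left] {\footnotesize$p_3$}
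    --(-0.3,-0.3)--(0,0)--(0.1,0)--(0.4,0.3)--(2.8,0.3);
  \begin{scope}[blue,line width=1.4pt]
    \draw (-1,3)--(-1,-2)--(1.5,0.5)--cycle;
    \draw (-1,0.3)--(-0.7,0.3)--(-0.4,0)--(-0.3,0)--(0,-0.3)--(0.7,-0.3);
    \draw (-1,-0.3)--(-0.3,-0.3)--(0,0)--(0.1,0)--(0.4,0.3)--(1.3,0.3);
  \end{scope}
  \foreach \x/\y in {-1/3,-1/-2,1.5/0.5,-1/0.3,-1/0,-1/-0.3,
      -0.55/0.15,-0.15/-0.15,0.25/0.15,0.7/-0.3,1/0,1.3/0.3,
      1.7/0.3,2/0,2.3/-0.3}
    \node[circle,fill,inner sep=1.3pt] at (\x,\y) {};
  \foreach \x/\y in {-1/-2.6,-1/3.6,-1.4/-2.4,2/1,-1.4/3.4,2.8/-0.8,
      -1.5/0.3,-1.5/0,-1.5/-0.3,2.8/0.3,2.8/0,2.8/-0.3}
    \node[circle,draw,fill=white,inner sep=1.1pt] at (\x,\y) {};
  \node at (-0.15,-0.5) {$v$};
  \node at (-0.3,1.3) {$T$};
\end{tikzpicture}
\caption{The graph $G_\cA$ for three pseudolines. Nodes are black and
  leaves are white. The wheel with hub~$v$ is bold.}
\label{fig:frame}
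\end{figure}

\begin{lemma}
\label{lem:main}
Let $\Gamma$ be a drawing of $G_\cA$ in $\R^3$ that is covered by a set
$\cL$ of at most $k$ lines. Then $\Gamma$ lies in a plane. In suitable
coordinates on this plane, $\cL$ contains an arrangement
$\ell_1,\dots,\ell_n$ with the same description as~$\cA$, and
$\ell_i\cap\ell_j$ is the position of the node $p_i\cap p_j$
in~$\Gamma$.
\end{lemma}

\begin{proof}
\emph{The count.} A node $v$ on $t_v\ge2$ curves has degree~$2t_v$. A
line contains at most two edges at~$v$, so $v$ lies on $s_v\ge t_v$
lines of~$\cL$. Two curves share exactly one node and two lines share
at most one. Therefore
\[
  \binom k2=\sum_v\binom{t_v}2\le\sum_v\binom{s_v}2
  \le\binom{|\cL|}2\le\binom k2 ,
\]
and equality holds throughout. Thus any two lines of $\cL$ meet, and
each node $v$ lies on exactly $t_v$ lines, each containing two edges
at~$v$. In particular, a corner of $T$ lies on just two lines. Every
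other line meets these two in distinct points and so lies in their
plane. Hence $\Gamma$ is a plane drawing, and edges that are opposite
in the cyclic order around a node are collinear.

\emph{The wheel.} Let $P_i$ be the path of $G_\cA$ that follows $p_i$
through~$T$, and let $v$ be a crossing point of~$\cA$. The paths $P_i$
through $v$ have no other vertex in common. Together with the boundary
cycle of~$T$, they form a subdivided wheel with hub $v$ and $2t_v$
spokes. Any two of the paths cross, so their ends alternate along the
rim. Hence the two spokes of each $P_i$ are opposite in the order along
the rim. In $\Gamma$, the rim is a Jordan curve and the spokes run on
one side of it without crossing, so they leave the hub in that same
cyclic order. The two edges of $P_i$ at $v$ are thus opposite, and
therefore collinear. As this holds for every~$v$, each $P_i$ is drawn
as a segment of a line $\ell_i\in\cL$. For $i\ne j$, the lines $\ell_i$
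and $\ell_j$ contain four edges at the node $p_i\cap p_j$, so they are
distinct and meet there.

\emph{The order.} Let $u_i$ be the end of $P_i$ on~$F_1$. The edge
$u_iu_{i+1}$ lies neither on $\ell_i$ nor on $\ell_{i+1}$, or these
lines would meet twice. Since each $u_i$ is on only two lines of~$\cL$,
the path $u_1\dots u_n$ lies on a single line. Choose coordinates in
which this line is vertical and $u_1$ is above~$u_n$. The segments
$P_i$ cross pairwise, so they all leave it on one side, say to the
right. Then $\ell_1,\dots,\ell_n$ have the description of~$\cA$.
\end{proof}

\begin{theorem}
\label{thm:main}
For $d\in\{2,3\}$, deciding whether a graph $G$ and an integer $k$
satisfy $\rho^1_d(G)\le k$ is $\ER$-complete, even if $G$ is planar and
has maximum degree~$4$.
\end{theorem}

\begin{proof}
For every arrangement $\cA$ of $n$ pseudolines,
\begin{equation}
\label{eq:chain}
  \cA\text{ is stretchable}
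  \;\Longrightarrow\;\rho^1_2(G_\cA)\le n+3
  \;\Longrightarrow\;\rho^1_3(G_\cA)\le n+3
  \;\Longrightarrow\;\cA\text{ is stretchable}.
\end{equation}
The first implication follows by building $G_\cA$ from lines with the
description of~$\cA$. The second is trivial, and the third is
Lemma~\ref{lem:main}. If $\cA$ is simple, then $G_\cA$ has maximum
degree~$4$. So Theorem~\ref{thm:mnev} gives hardness. Membership in
$\ER$ is the next lemma.
\end{proof}

\begin{lemma}
\label{lem:formula}
For a graph $G$ with $n$ vertices, one can construct in polynomial time
an existential sentence about the reals that is true if and only if
$\rho^l_d(G)\le k$. It has $O(n+k)$ variables, and its polynomials have
bounded degree.
\end{lemma}

\begin{proof}
We may assume $k\le n+|E(G)|$, as no drawing needs a larger cover.
Quantify over one point for each vertex and over $l+1$ affinely
independent points for each of $k$ subspaces. Require that the vertices
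are distinct, that no vertex is interior to an edge, that no two edges
share an interior point, and that each vertex and each edge lies in one
of the subspaces. This is a Boolean combination of polynomially many
conditions. Each condition is one of finitely many fixed first-order
statements about a bounded number of points. By Tarski's quantifier
elimination~\cite{Tarski}, each of these statements is equivalent to a
fixed quantifier-free formula.
\end{proof}

\section{Parameterized Complexity of the Line Cover Numbers}
\label{sec:fpt}

A \emph{combinatorial description} of a drawing on $k$ lines lists, for
each line, the vertices and the crossing points with other lines in the
order in which they appear on it. These lists encode the subdivided
arrangement graph that serves the same purpose in~\cite{CFL23}. We use
Renegar's algorithm~\cite{Renegar}, which decides an existential
sentence of length $L$ with $N$ variables and polynomials of bounded
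degree in time $L^{O(N)}$.

\begin{theorem}
\label{thm:fpt}
Let $d\in\{2,3\}$. For a graph $G$ with $n$ vertices and $m$ edges and
an integer $k\ge1$, one can decide in time $k^{O(k^2)}+O(n+m)$ whether
$\rho^1_d(G)\le k$ and, if so, find a combinatorial description of a
drawing on $k$ lines.
\end{theorem}

\begin{proof}
Delete all components that are paths, including isolated vertices; they
fit far out on any line. If nothing remains, the answer is yes. If
something remains and $k=1$, it is no. So let $k\ge2$.

Call a graph a \emph{candidate} if it has at most $2k^2$ edges and $G$
is a subdivision of it. We claim that $G$ can be drawn on $k$ lines if
and only if some candidate can. Subdividing edges needs no new line.
Conversely, take a drawing of $G$ on $k$ lines and suppress every
degree-$2$ vertex whose edges are collinear. Now all vertices except
the leaves are at crossing points of the lines. Since no component is a
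path, every edge has an end at such a point. A line has at most $k-1$
crossing points and thus contains at most $2(k-1)$ edges. So we have
drawn a candidate.

To list the candidates, mark all vertices of degree other than~$2$ and
one vertex in each component that is a cycle. The marked vertices cut
$G$ into paths and cycles, which we call \emph{threads}. We find them
and their lengths in time $O(n+m)$, and we reject if there are more
than $2k^2$ of them. Up to isomorphism, a candidate is determined by
the positive lengths to which the threads are shortened. The partial
sums of these lengths form a subset of $\{1,\dots,2k^2\}$, so there are
at most $2^{2k^2}$ candidates. Each has $O(k^2)$ vertices and is tested
in time $k^{O(k^2)}$ by Lemma~\ref{lem:formula} and Renegar's
algorithm.

Suppose that a candidate passes the test. Add to its sentence the
requirement that the $k$ lines are distinct; the sentence stays true. A
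combinatorial description is determined by the answers to $k^{O(1)}$
questions: whether two lines meet, whether a given vertex or crossing
point lies on a given line, and whether one such point precedes another
on a line (oriented by its two defining points). Each question concerns
a bounded number of the quantified points and, as in
Lemma~\ref{lem:formula}, is a quantifier-free formula of bounded size.
Take these formulas one at a time. Conjoin the current one to the
sentence if the result is true, and conjoin its negation otherwise.
After $k^{O(1)}$ calls to Renegar's algorithm, we know all answers for
some drawing of the candidate. Finally, insert the suppressed vertices
and the deleted paths into the lists in time $O(n+m)$.
\end{proof}

Cutting each thread down to at most $2k^2$ edges does not change the
candidates. This also recovers the kernel of size $O(k^4)$
from~\cite{CFL23}.

\section{Irrational Coordinates in Optimal Drawings}
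\label{sec:irr}

Perles found a finite set $S\subset\R^2$ such that no set of points
in $\mathbb{Q}^2$ has exactly the same collinear triples as~$S$. Nine
points suffice; for a proof with eleven points, see
Ziegler~\cite[Lemma~2]{Ziegler}.

\begin{theorem}
\label{thm:irr}
There is a planar graph $G$ such that, for $d\in\{2,3\}$, every drawing
of $G$ on $\rho^1_d(G)$ lines in $\R^d$ has a vertex with an irrational
coordinate.
\end{theorem}

\begin{proof}
Let $\cA$ consist of the $n$ lines spanned by pairs of points of~$S$.
After a generic projective transformation, no two of them are parallel
and none is vertical, so $\cA$ is an arrangement. As $S$ is not
collinear, every point of $S$ is a crossing point of~$\cA$ and hence a
node of $G=G_\cA$.

By~\eqref{eq:chain}, an optimal drawing of $G$ uses at most $n+3$
lines, so Lemma~\ref{lem:main} applies. The nodes in $S$ are drawn in a
plane, and such a node is drawn on $\ell_i$ if and only if it belongs
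to~$p_i$. Since any two points of $S$ belong to a common~$p_i$, the
collinear triples are exactly those of~$S$. If $d=3$, forget one
coordinate, chosen so that this projection is injective on the plane of
the drawing. By the choice of~$S$, some remaining coordinate of these
nodes is irrational.
\end{proof}

\section{Hardness of the Plane Cover Number}
\label{sec:plane}

Given an order $v_1,\dots,v_n$ of the vertices of a graph~$H$, two
edges \emph{interlace} if they can be written as $v_iv_j$ and $v_pv_q$
with $i<p<j<q$. A \emph{two-page book embedding} of $H$ is an order of
the vertices and a partition of the edges into two classes, neither of
which contains two interlacing edges. Deciding whether one exists is
$\NP$-complete~\cite{CLR}; for maximal planar graphs, this is the
Hamiltonian cycle problem~\cite{BK,Wigderson}.

\begin{theorem}
\label{thm:plane}
For each fixed $k\ge2$, both ``$\rho^2_3(G)\le k$?''\ and
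``$\rho^2_3(G)=k$?''\ are $\NP$-hard.
\end{theorem}

\begin{proof}
Given a graph~$H$, we construct $G$ as follows. Subdivide each edge of
$H$ once. Add a set $A=\{a_0,\dots,a_{2k-2}\}$ and a set $B$ of
$2k\binom{2k-1}{3}+3$ further vertices. Join all of $A$ to all of~$B$,
join $a_1,\dots,a_{2k-2}$ to all of $V(H)$, and add the edge $a_0a_1$.
We show that $\rho^2_3(G)\ge k$, with equality if and only if $H$ has a
two-page book embedding.

Suppose that $G$ is drawn on at most $k$ planes. For each plane and
each triple from~$A$, at most two vertices of $B$ are joined to the
triple within that plane, because $K_{3,3}$ is not planar. So there are
three vertices $b_1,b_2,b_3\in B$ each of which has at most two of its
$2k-1$ edges in any one plane. It follows that there are exactly $k$
planes and that all of them contain $b_1,b_2,b_3$. Thus the planes
share a line, the \emph{spine}, which cuts them into $2k$ open
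half-planes, the \emph{pages}. An edge with an end in a page lies in
the plane of that page.

No $a_i$ is on the spine, or two of its edges to $b_1,b_2,b_3$ would
overlap. No page contains two vertices of~$A$, or these two, the
vertices $b_1,b_2,b_3$, and any point of the opposite page would give a
plane drawing of $K_{3,3}$. Hence the adjacent vertices $a_0$ and $a_1$
occupy both pages of one plane, and $a_2$ lies in another plane. Every
vertex of $H$ is adjacent to $a_1$ and $a_2$, so it lies on the spine.
Order $V(H)$ along the spine.

Let $e=uv$ be an edge of $H$ that interlaces with some edge~$u'v'$, and
let $w$ be the vertex that subdivides~$e$. Then $w$ is not on the
spine, or the path $uwv$ would pass through $u'$ or~$v'$. Nor is $w$ in
the page of any $a_i$ with $i\ge1$, or the paths $uwv$ and $u'a_iv'$
would cross. This leaves two pages for~$w$, and we classify $e$
accordingly. Interlacing edges fall into different classes, since their
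paths would cross in a common page. Edges that interlace with no other
edge can go into either class. This is a two-page book embedding.

Conversely, take such an embedding, with order $v_1,\dots,v_n$, and
take $k$ planes through the $x$-axis. On the axis, put $v_i$ at $x=i$
and the vertices of $B$ at $x=n+1,\dots,n+|B|$. Put the vertices of $A$
at $x=n+|B|+1$ into distinct pages, with $a_0$ and $a_1$ in opposite
ones. Assign one class of edges to the page of $a_0$ and the other to
the empty page. Place the vertex that subdivides $v_iv_j$ into the page
of its class, at $x=(i+j)/2$ and at distance $(j-i)^2$ from the axis.
Two paths in one page either span intervals with disjoint interiors or
are nested, with the outer one steeper; so they do not cross. The edges
from $a_0$ to $B$ lie to the right of these paths, and the edge
$a_0a_1$ lies to the right of all other edges. Each of the remaining
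pages contains only a star. Thus $G$ is drawn on $k$ planes.
\end{proof}

\section{Conclusion and Open Problems}

A single lemma, which turns a drawing on few lines into a stretching of
a given arrangement, accounts for both the $\ER$-hardness of the line
cover numbers and the need for irrational coordinates. The hardness of
the plane cover number comes from the fact that $k$ planes can be
forced to form a book.

The latter reduction is purely combinatorial. It does not answer the
question, raised in~\cite{CFL23} and repeated in~\cite{SCM}, whether
computing $\rho^2_3$ is $\ER$-hard. Is there an analogue of
Lemma~\ref{lem:main} for planes? We have also not revisited the weak
cover numbers of~\cite{CFL23}, for which only the vertices need to be
covered.

\end{document}
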